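\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\newcommand{\tp}{\mathit{top}}
\newcommand{\bt}{\mathit{bot}}
\newcommand{\last}{\mathit{last}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\tf}{\mathit{tf}}
\newcommand{\mindist}{\mathit{mindist}}
\newcommand{\docrank}{\mathit{docrank}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Top-$k$ Document Retrieval with Word-Packed Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $D$ documents of total length $n$ over an alphabet of size $\sigma$.
Navarro and Nekrich gave a linear-space index that lists the $k$ documents most
relevant to a pattern of length $p$ in $O(p/\log_\sigma n+k)$ time. They asked
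whether $k$ can be replaced by $k/\log_D n$, the number of machine words in the
answer. We show that it can when $\log D=O(\sqrt{\log n})$, and that it can be
replaced by $o(k)$ when $\log D=o(\log^{2/3}n)$.

If the documents may be returned in any order, we reach the optimal time
$O(1+p/\log_\sigma n+k/\log_D n)$ for every $D$. The space is
$O(n+n\alpha(D)/\log_D n)$ words, where $\alpha$ is the inverse Ackermann
function, and so it is linear for all $D\le n^{1/\alpha(n)}$. Both results hold
for all the relevance measures of Navarro and Nekrich.

We also prove that, for $\log D=o(\log n)$ and for structures that handle
identifiers as indivisible records, these two ranges are exactly those in which
linear space and optimal time are compatible. As a byproduct, the space of
I/O-optimal top-$k$ retrieval drops from $O(n\log^* n)$ to $O(n\alpha(n))$ words,
which is optimal under indivisibility.
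\end{abstract}

\section{Introduction}

A search in a large collection of strings, or \emph{documents}, often matches far
more of them than the user wants to see. The \emph{top-$k$ document retrieval}
problem asks for an index that, given a pattern $P$ of length $p$ and an integer
$k$, returns only the $k$ documents $d$ that contain $P$ and have the largest
weights $w(P,d)$ (see the survey \cite{Nav14}). Common weights are the number
$\tf(P,d)$ of occurrences, the least distance $\mindist(P,d)$ between two
occurrences, and a fixed rank $\docrank(d)$. Throughout, there are $D\ge2$
documents of total length $n$ over the alphabet $[1,\sigma]$, the machine is a RAM
with words of $\Theta(\log n)$ bits, and linear space means $O(n)$ words.

The problem of listing all the documents that contain $P$ was introduced by Matias
et al.~\cite{MMSZ98}. Muthukrishnan \cite{Mut02} solved it in linear space, with
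$O(p)$ time plus constant time per document. Hon, Shah and Vitter \cite{HSV09}
answered top-$k$ queries in linear space and $O(p+k\log k)$ time, and Navarro and
Nekrich \cite{NN13} lowered the time to $O(p/\log_\sigma n+k)$. The first term is
the number of words in the packed pattern. A list of $k$ identifiers, however,
fits in $O(1+k/\log_D n)$ words, so the second term matches the size of the answer
only if $\log D=\Theta(\log n)$. In their conclusions, Navarro and Nekrich ask
whether time $O(p/\log_\sigma n+k/\log_D n)$ is attainable.

Later work has taken other directions. Shah et al.~\cite{SSTV13} obtained $O(k)$
time once $P$ has been located in the suffix tree. In external memory, with blocks
of $B$ words and unsorted answers, they reached the optimal number of I/Os using
$O(n\log^*n)$ words. Patil et al.~\cite{PTSNV14} gave $O(1+k/B)$ I/Os with the same
space, or $O(\log^*n+k/B)$ I/Os with linear space. For top-$k$ queries on array
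ranges, Afshani, Brodal and Zeh \cite{ABZ11} proved that I/O-optimal \emph{sorted}
answers need superlinear space if records are indivisible. Another line of
research reduces the space. Its latest result \cite{NN25}, for $\tf$ and
$\docrank$, adds $O(n\log\log n)$ bits to a compressed suffix array, and spends
$O(\log\log n)$ time plus the time of a suffix array access per document. All the
RAM solutions we know of take $\Omega(k)$ time.

\paragraph{Our Results.}
As in \cite{NN13}, $w(P,d)$ may be any function of $d$ and of the set of positions
at which $P$ starts in $d$. The pattern is given packed, and the answer is a packed
array of $\lceil\lg D\rceil$-bit identifiers. If fewer than $k$ documents contain
$P$, all of them are returned. A query is \emph{ranked} if the array must be in
decreasing order of weight, and \emph{unranked} otherwise. Our first result
strengthens the main theorem of \cite{NN13}.

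\begin{theorem}\label{thm:ranked}
There is an $O(n)$-word data structure that answers ranked top-$k$ queries, online
in $k$, in time
\[
O\!\left(1+\frac{p}{\log_\sigma n}+
k\cdot\min\left\{1,\ \frac{\log D}{\log n}+\frac{\log^3 D}{\log^2 n}\right\}\right).
\]
If $\log D=O(\sqrt{\log n})$, this is the optimal $O(1+p/\log_\sigma n+k/\log_D n)$.
\end{theorem}

For unranked queries the optimal time extends to almost all values of $D$. Let
$A_0(x)=x+1$ and $A_{i+1}(x)=A_i^{(x+1)}(x)$, where the exponent denotes iteration,
and let $\alpha(x)$ be the least $i\ge1$ with $A_i(1)\ge x$.

\begin{theorem}\label{thm:unranked}
There is a data structure of $O(n+n\alpha(D)/\log_D n)$ words that answers unranked
top-$k$ queries in $O(1+p/\log_\sigma n+k/\log_D n)$ time. The space is linear when
$\alpha(D)=O(\log_D n)$, and in particular when $D\le n^{1/\alpha(n)}$. For every
$D$, linear space suffices if $O(\log^*D)$ is added to the time.
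\end{theorem}

Both theorems follow from structures that are independent of how the pattern is
located, and that take $o(n)$ words when $D$ is small.

\begin{theorem}\label{thm:bits}
Given the suffix array interval of $P$, top-$k$ queries can be answered
\begin{enumerate}
\item[(a)] unranked, in $O(1+k/\log_D n)$ time, using $O(\alpha(D)\,n\log D)$ bits;
\item[(b)] unranked, in $O(\log^*D+k/\log_D n)$ time, using $O(n\log D)$ bits;
\item[(c)] ranked, in $O(1+mk/\log_D n)$ time, using
$O((\alpha(D)+(\log D)/m)\,n\log D)$ bits, for any integer $m\ge1$.
\end{enumerate}
\end{theorem}

The space in (b) is optimal for general weights. Indeed, if every document is
$\mathtt{a}^\ell$, the patterns $\mathtt{a}^1,\ldots,\mathtt{a}^\ell$ can have
$(D!)^\ell$ different combinations of rankings. With the compressed suffix array of
Grossi and Vitter \cite{GV05}, (b) gives an index of $O(n(\log\sigma+\log D))$ bits
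and time $O(p/\log_\sigma n+\log^\eps n+k/\log_D n)$ for unranked queries and any
weights. In \cite{NN13} this space is reached only for $\tf$, with ranked answers
and constant time per document.

\medskip

The statement one would most like is the optimal time, in linear space, for ranked
queries and all $D$. We do not prove this on the unrestricted RAM. We prove instead
that it is false for \emph{record structures}, which move identifiers as
indivisible records, at most $b$ to a word, and get all other computation for
free. The model is defined in Section~\ref{sec:lower}. It includes our structures,
with $b=O(\log_D n)$.

\begin{theorem}\label{thm:lower}
Let $n$ be large enough, let $b^2\le D\le\sqrt n$, and let $t\ge1$ be an integer.
Suppose that, on every collection over four letters, a record structure of $S$
words answers each query with $p\le3\lceil\lg n\rceil$ and $k\ge b$ in at most
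$tk/b$ steps. Then, in the worst case,
\begin{enumerate}
\item[(i)] $S=\Omega(n\log D/(tb))$ if the queries are ranked and $b\ge2^{10t}$,
even for $\docrank$;
\item[(ii)] $S=\Omega(n(\alpha(D)-O(\log 2t))/b)$ if the queries are unranked and
$b\ge8t^2$.
\end{enumerate}
\end{theorem}

Let $\log D=o(\log n)$ and $b=\Theta(\log_D n)$, so that $b\to\infty$. Optimal time
makes $t$ a constant. Then $S=O(n)$ forces $\log D=O(\sqrt{\log n})$ in case (i),
and $\alpha(D)=O(\log_D n)$ in case (ii). (If $D<b^2$, both conditions hold
anyway.) These are the ranges of Theorems~\ref{thm:ranked} and~\ref{thm:unranked}.

Section~\ref{sec:frame} recalls the framework of Hon et al.\ and reduces the
problem to trees of $O(D)$ nodes. Section~\ref{sec:three} gives a tool for range
queries on packed arrays. Sections~\ref{sec:opt} and~\ref{sec:rank} describe the
unranked and ranked structures, and Section~\ref{sec:lower} proves the lower
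bounds. Section~\ref{sec:concl} lists what remains open.

\section{Top-$k$ Framework}\label{sec:frame}

Let $T$ be the generalized suffix tree of the collection, with one leaf per suffix,
and let $T_v$ be the subtree rooted at $v$. The \emph{locus} of $P$ is the node
whose leaves are the occurrences of $P$. Fix a document $d$ and a nonempty set $X$
of its leaves. The nodes $v$ such that $X$ is the set of leaves of $d$ in $T_v$, if
there are any, form a vertical path. We call this path a \emph{link} of $d$. Links
are the pointers of Hon et al.~\cite{HSV09}, viewed as paths.

The sets $X$ of the links of $d$ form a laminar family, so $d$ has fewer than
$2|d|$ links. The locus of $P$ lies on exactly one link of each document $d$ that
contains $P$, and on no other link. The set $X$ of that link determines $w(P,d)$,
which we take as the weight of the link. Ties are broken in a fixed way.

\paragraph{Stabbing queries.}
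An \emph{instance} is a rooted tree with a set of vertical paths, called links.
Each link $e$ has ends $\tp(e)$ and $\bt(e)$, a label (its document), and a
distinct \emph{key} (the rank of its weight, larger keys being heavier). Let
$\Lambda(v)$ be the set of links that contain $v$, and let $\Lambda_k(v)$ consist
of the $k$ heaviest of them, or all if there are fewer. A query asks for
$\Lambda_k(v)$. We name nodes by their preorder numbers $1,\ldots,N$, so that $T_v$
is an interval $[v,\last(v)]$ and
\begin{equation}\label{eq:stab}
e\in\Lambda(v)\iff \tp(e)\le v\le\bt(e)\le\last(v).
\end{equation}

An instance is \emph{normal} if each node is an end of at most one link. To make an
instance normal, replace each node $v$ by a downward chain. The chain has a new top
end for each link with $\tp(e)=v$, then $v$ itself, and then a new bottom end for
each link with $\bt(e)=v$. The children of $v$ hang from its last node. This adds
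two nodes per link and preserves $\Lambda(v)$.

\paragraph{Sampling.}
We use the node sampling of \cite{HSV09}. Given a spacing $g$, let $M(g)$ be the
closure of the multiples of $g$ under lowest common ancestors (LCAs). Its nodes are
called \emph{marked}, and there are at most $2N/g$ of them.

\begin{lemma}\label{lem:sample}
Let $v$ be a node of a normal instance. If $T_v$ has no marked node, then
$|T_v|<g$. Otherwise let $z$ be the LCA of the first and last multiples of $g$ in
$T_v$. Then $z$ is marked, all marked nodes of $T_v$ are in $T_z$, and
$T_v\setminus T_z$ consists of two intervals of fewer than $g$ nodes each.
Moreover, every $e\in\Lambda_g(v)$ has $\bt(e)\in T_v\setminus T_z$ or belongs to
$\Lambda_{2g}(z)$.
\end{lemma}
\begin{proof}
The marked nodes of $T_v$ are the LCAs of the multiples of $g$ in $T_v$, and these
multiples all lie in $T_z$. An interval with no multiple of $g$ has fewer than $g$
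nodes. This proves all but the last claim.

Let $e\in\Lambda_g(v)$ and $\bt(e)\in T_z$, so that $e$ contains $z$. Among the
links of $\Lambda(z)$ heavier than $e$, fewer than $g$ contain $v$. The others have
their top ends on the path from $z$ up to $v$, excluding $v$. This path has fewer
than $g$ nodes, each the end of at most one link. Hence $e\in\Lambda_{2g}(z)$.
\end{proof}

\begin{lemma}\label{lem:zones}
The nodes of a normal instance can be partitioned into at most $3N/g+1$
\emph{zones} of at most $g$ nodes, each of which is a vertical path or a union of
complete subtrees. Each zone $Z$ has a set $L(Z)$ of fewer than $4g$ links that
includes $\Lambda_g(v)$ for all $v\in Z$.
\end{lemma}
\begin{proof}
The zone of a marked node $z$ consists of the nodes $v$ for which $z$ is the
highest marked node of $T_v$. It is a path from $z$ up to some node $r$. Let $L(Z)$
consist of $\Lambda_{2g}(z)$ and the links with $\bt(e)\in T_r\setminus T_z$. The
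nodes $v$ with no marked node in $T_v$ are grouped by $\lfloor v/g\rfloor$. Such a
group $Z$ contains the whole subtree of each of its nodes, and we let $L(Z)$ be the
links with $\bt(e)\in Z$. All the claims now follow from Lemma~\ref{lem:sample}.
\end{proof}

\paragraph{Packed records.}
Our instances will have $O(D)$ nodes. A \emph{field} is a number of $O(\log D)$
bits. A \emph{record} describes a link by $O(1)$ fields: its label, key and ends,
and its position in an array. A \emph{block} is a sequence of at most $B$ records,
where
\[
B=\max\{1,\ \min\{D,\lfloor\eps\log_D n\rfloor\}\}
\]
for a small constant $\eps>0$. If $B>1$, any of our operations on $O(1)$ blocks and
fields takes constant time with universal tables of $o(n)$ bits. If $B=1$, no
tables are needed.

Hence, on packed sequences of $x$ records, the following take $O(1+x/B)$ time:
filtering by comparisons with $O(1)$ given fields, extracting the labels, and
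merging two sorted sequences. (A merging step reads the next block of each
sequence, emits the $B$ heaviest records, and advances in both.) So does selecting
the $k$ heaviest records. For this we run the median-of-medians algorithm
\cite{BFPRT73}, whose passes are scans, and stop the recursion at $O(B)$ records.
Mergesort takes $O(1+(x/B)\log(2+x/B))$ time.

Sections~\ref{sec:three} to~\ref{sec:rank} prove the following result.

\begin{theorem}\label{thm:tree}
On a normal instance with $N\ge2$ nodes, $\Lambda_k(v)$ can be reported
\begin{enumerate}
\item[(a)] in $O(1+k/B)$ time, using $O(\alpha(N)N)$ fields;
\item[(b)] in $O(\log^*N+k/B)$ time, using $O(N)$ fields;
\item[(c)] sorted by key, in $O(1)$ time if $k\le B$ and $O(mk/B)$ time otherwise,
using $O((\alpha(N)+(\log N)/m)N)$ fields, for any integer $m\ge1$.
\end{enumerate}
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:bits}.}
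Make the suffix tree normal and apply Lemma~\ref{lem:zones} with $g=D$. There are
$O(n/D)$ zones. Since $|\Lambda(v)|\le D$, the set $L(Z)$ includes all of
$\Lambda(v)$ for $v\in Z$. Each zone becomes an instance of its own. We add a root
if the zone is a forest, replace each link of $L(Z)$ by its intersection with $Z$
(dropping it if this is empty), replace keys by their ranks, and make the result
normal. This instance has $O(D)$ nodes. We store its structure from
Theorem~\ref{thm:tree} in a slot whose size is the same for all zones. Every suffix
tree node stores its local name in one field.

It remains to find the zone of the locus. We keep the suffix tree and its normal
version in $O(n)$ bits, with constant-time leaf selection, preorder rank and
select, subtree size, and LCA \cite{NS14}. Two bitmaps with constant-time rank and
select \cite{Mun96} flag the original and the marked nodes of the normal version.
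The locus is the LCA of the two ends of the given interval, and the first bitmap
gives its number $v$ in the normal version. By Lemma~\ref{lem:sample}, one more LCA
gives the highest marked node of $T_v$, whose rank in the second bitmap identifies
the zone. If there is no such node, $\lfloor v/D\rfloor$ identifies it.

Finally, we may assume $k\le D$. Thus either $k\le B$, or $B<D$ and then
$B=\Theta(\log_D n)$. This gives the stated times. \hfill$\Box$

\paragraph{Proof of Theorems~\ref{thm:ranked} and~\ref{thm:unranked}.}
Navarro and Nekrich \cite{NN13} find the locus of a packed pattern, and hence its
interval, in $O(1+p/\log_\sigma n)$ time using $O(n)$ words. With parts (a) and (b)
of Theorem~\ref{thm:bits}, this gives Theorem~\ref{thm:unranked}.

For Theorem~\ref{thm:ranked}, if $\lg D>\lg^{2/3}n$ we use the top-$k$ structure of
\cite{NN13}. Otherwise we use part (c) with $m=\lceil\lg^2D/\lg n\rceil$. The space
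is $O(n(\alpha(D)\log D+\log n))=O(n\log n)$ bits, and the time per document is
$O((1+\log^2D/\log n)/\log_D n)$, as claimed. To work online we query the locus
with $k=B,2B,4B,\ldots$, each time skipping the documents already delivered. The
costs form a geometric series. \hfill$\Box$

\section{Three-Sided Queries on Packed Arrays}\label{sec:three}

The next lemma combines the block-merging sweep of Arge, Samoladas and Vitter
\cite{ASV99} with a recursion on range maxima, as in \cite{Mut02}. Larsen and Pagh
\cite{LP12} prove the corresponding bound in external memory. We include a proof
because our blocks are fractions of a word.

\begin{lemma}\label{lem:three}
An array $E$ of records with keys in $[1,N]$ can be stored in $O(|E|)$ fields so
that, given $x$, $y$ and $\tau$, the $\occ$ entries of $E[x..y]$ with key at least
$\tau$ are reported in $O(1+\occ/B)$ time.
\end{lemma}
\begin{proof}
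Cut $E$ into \emph{slabs} of $B$ entries, separated by \emph{walls}. The walls
still standing divide $E$ into \emph{cells}. For $\tau=1,\ldots,N+1$ in turn, call
an entry \emph{live} if its key is at least $\tau$. As long as two adjacent cells
have at most $B$ live entries in total, remove the wall between them. At this wall
store the time $\tau$ and a block with copies of those live entries. Every wall is
eventually removed. A range maximum structure \cite{BF00} finds in constant time
the wall removed last in any range of walls. The space is $O(|E|)$ fields.

A query starts from the range of slabs that meet $[x,y]$ and proceeds recursively.
A single slab is filtered directly. For a longer range, find the wall inside it
that was removed last. If it was removed at a time at most $\tau$, then the cell
created by its removal covers the whole range, so its block includes all entries
of the range with key at least $\tau$. We filter that block. Otherwise we split the
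range at the wall and recurse on both sides. Each filter keeps the entries with key
at least $\tau$ that lie in both the current range and $[x,y]$, so no entry is
reported twice.

Suppose there are $W$ splits. They occur at the walls of the initial range that
stand after time $\tau$. These walls enclose $W-1$ consecutive cells inside
$[x,y]$, and any two adjacent cells have more than $B$ live entries. Thus
$W=O(1+\occ/B)$, and there are $2W+1$ calls of constant cost.
\end{proof}

\section{An Optimal Time Data Structure}\label{sec:opt}

We now prove parts (a) and (b) of Theorem~\ref{thm:tree}. By
Lemma~\ref{lem:sample}, it would suffice to store $\Lambda_{2g}(z)$ for all
$z\in M(g)$ and all $g=2^sB$, but this takes $\Theta(N\log N)$ records. Instead we
represent each of these sets as the heavy entries in a few ranges of one array. A
set of $2^sB$ links can afford $O(2^{s/2})$ ranges. This allowance grows with $s$,
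and that is why few copies of each link are enough.

Fix integers $a,s_0\ge1$ with $A_a(s_0)>\lg N$. We will obtain $O(aN)$ fields and
$O(2^{s_0}+k/B)$ time. Part (a) is the case $s_0=1$, $a=\alpha(N)$. Part (b) is the
case $a=4$, $s_0=\lceil\lg(1+\log^*N)\rceil$. This choice is valid because
$A_4(s_0)\ge A_3(A_3(s_0))\ge A_3(2^{s_0})$, and $A_3(y)$ is at least a tower of
$y$ twos.

\subsection{Structure}

We start with a decomposition of intervals, in the spirit of those used for range
sums in semigroups \cite{Yao82}.

\begin{lemma}\label{lem:canon}
There is a family of \emph{canonical} intervals of integers in $[s_0,\lg N]$ such
that each integer lies in at most $a+1$ of them, and each suffix $[j,\lg N]$ is a
disjoint union of $O(j^2)$ of them.
\end{lemma}
\begin{proof}
Grow an ordered tree in preorder, numbering its nodes from $s_0$. A node numbered
$x$ gets $x+1$ children, unless it has depth $a$. If it has $i$ levels below it,
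its subtree is the interval $[x,F_i(x))$, where $F_0(x)=x+1$ and
$F_{i+1}(x)=F_i^{(x+1)}(x+1)$. By induction $F_i\ge A_i$, so the tree includes all
integers of $[s_0,\lg N]$. The canonical intervals are the subtrees, truncated at
$\lg N$. Each integer lies in at most $a+1$ subtrees. The suffix that starts at $j$
is the union of the subtrees of $j$ and of the later siblings of $j$ and of its
ancestors. Those siblings are children of nodes numbered below $j$, so there are at
most $j^2$ of them.
\end{proof}

For $s\ge s_0$ let $g_s=2^sB$ and $M_s=M(g_s)$. Then $M_{s+1}\subseteq M_s$, and
$M_s$ is empty for $s>\lg N$. If a link $e$ meets $M_{s_0}$, its \emph{level} is
the largest $s$ such that $e$ meets $M_s$, and its \emph{pivot} is the highest node
of that $M_s$ on $e$. Note that the pivot determines the level.

Write $s'=\lceil3s/2\rceil$. The array $E$ is the concatenation of the following
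lists.
\begin{enumerate}
\item All the links, sorted by $\bt$.
\item For each node $y$, the links with pivot $y$, once sorted by $\bt$ and once by
$\tp$.
\item For each canonical interval $I$, the links with level in $I$, once sorted by
$\bt$ and once by $\tp$.
\item For each $s\ge s_0$ and each $z'\in M_{s'}$, two lists. The first is
$\Lambda_{2g_s}(z')$. The second holds the $2g_s$ heaviest links (or all, if fewer)
that contain both $z'$ and the parent of $r$, where $r$ is the top node of the zone
of $z'$ for spacing $g_{s'}$. It is empty if $r$ is the root.
\end{enumerate}
The first three kinds have $O(aN)$ entries. The fourth has at most
$\sum_s(2N/g_{s'})\cdot4g_s\le8N\sum_s2^{-s/2}=O(N)$. We build the structure of
Lemma~\ref{lem:three} on $E$.

\subsection{Covering the Marked Nodes}

\begin{lemma}\label{lem:cover}
For every $s\ge s_0$ and $z\in M_s$ there are $O(2^{s/2})$ ranges of $E$ whose
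entries are distinct links of $\Lambda(z)$ and include all of $\Lambda_{2g_s}(z)$.
\end{lemma}
\begin{proof}
If $z\in M_{s'}$, one list of kind 4 suffices. Otherwise remove the nodes of
$M_{s'}$ from the tree, let $R$ be the component that contains $z$, and let $r$ be
its top node. By Lemma~\ref{lem:sample}, either $R=T_r$, or $R=T_r\setminus T_{z'}$
where $z'$ is the highest node of $M_{s'}$ in $T_r$. In the second case $r$ is the
top of the zone of $z'$. Every link of $\Lambda(z)$ has level at least $s$. We
treat low and high levels separately.

\emph{Levels below $s'$.} Such a link lies inside $R$, so its pivot is in
$M_s\cap R$. The set $R$ consists of at most two intervals with no multiple of
$g_{s'}$, so it has fewer than $2\cdot2^{s'-s}$ multiples of $g_s$. Every node of
$M_s\cap R$ is in the LCA closure of these multiples and $z'$ (if it exists). Hence
$|M_s\cap R|=O(2^{s/2})$. Consider the links with a given pivot $y\in M_s\cap R$.
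They all have level below $s'$, because $y\notin M_{s'}$.
\begin{itemize}
\item If $y$ is $z$ or an ancestor of $z$, those that contain $z$ are those with
$\bt(e)\in T_z$.
\item If $y$ is a proper descendant of $z$, they are those with $\tp(e)\le z$.
\item Otherwise none contains $z$.
\end{itemize}
So each $y$ contributes at most one range, in a list of kind 2.

\emph{Levels $s'$ and above.} These links meet $M_{s'}$. By Lemma~\ref{lem:canon},
their levels form $O(s^2)=O(2^{s/2})$ disjoint canonical intervals. Therefore the
links of these levels with $\bt$ in a given interval, or with $\tp$ in a given
interval, fill $O(2^{s/2})$ ranges in lists of kind 3.

Suppose first that $T_z$ has no node of $M_{s'}$. A link of these levels with
$\bt(e)\in T_z$ must leave $T_z$, so it contains $z$. Thus the links sought are
exactly those with $\bt(e)\in T_z$.

Suppose now that $T_z$ has a node of $M_{s'}$, so that $z$ is on the path from $r$
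to $z'$. The links sought are of three disjoint types.
\begin{itemize}
\item Those with $\bt(e)\in T_z\setminus T_{z'}$, which is a union of two
intervals. Any link of these levels with such a bottom end avoids $T_{z'}$. It must
then leave $T_z$ to meet $M_{s'}$, so it does contain $z$.
\item Those that contain $z'$ and have $\tp(e)\in R$. They satisfy
$r\le\tp(e)\le z$. Conversely, let $e$ be a link of these levels with
$r\le\tp(e)\le z$. Then $\tp(e)\in R$, so $e$ can meet $M_{s'}$ only in $T_{z'}$,
and hence $e$ contains $z'$. Its top end is an ancestor of $z'$ not later than $z$,
so $e$ contains $z$.
\item Those that contain $z'$ and the parent of $r$. All such links contain $z$.
Only the $2g_s$ heaviest can be in $\Lambda_{2g_s}(z)$, and they form a list of
kind 4.
\end{itemize}
The total number of ranges is $O(2^{s/2})$, and no link appears in two of them.
\end{proof}

For each $s$ and $z\in M_s$ we store a \emph{descriptor} with these ranges and the
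smallest key $\tau$ in $\Lambda_{2g_s}(z)$. The descriptors take
$\sum_s(2N/g_s)\cdot O(2^{s/2})=O(N)$ fields, including an array at each marked
node that points to its descriptors. The entries of the ranges with key at least
$\tau$ are exactly $\Lambda_{2g_s}(z)$. By Lemma~\ref{lem:three} we obtain them in
time $O(2^{s/2}+g_s/B)=O(2^s)$.

\subsection{Queries}

We also store a constant-time LCA structure \cite{BF00} and, for each node $v$, the
value $\last(v)$ and the number of links with $\bt(e)<v$. These counts map an
interval of nodes to a range of the list of kind 1.

Given $v$ and $k$, take the least $s\ge s_0$ with $g_s\ge k$, and apply
Lemma~\ref{lem:sample} with spacing $g_s$. If $T_v$ has no marked node, the
candidates are the links with $\bt(e)\in T_v$. Otherwise we compute $z$. The
candidates are then the links with $\bt(e)\in T_v\setminus T_z$, read from the list
of kind 1, and the set $\Lambda_{2g_s}(z)$, obtained from its descriptor. In both
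cases there are fewer than $4g_s$ candidates, they are distinct, and they include
$\Lambda_k(v)$. We filter them by (\ref{eq:stab}) and select the $k$ heaviest. The
time is $O(2^s)=O(2^{s_0}+k/B)$, which proves parts (a) and (b) of
Theorem~\ref{thm:tree}.

\paragraph{External memory.}
The algorithm performs $O(2^s)$ operations on $O(1)$ blocks and fields each. Let
fields be whole words and let $B$ be the disk block size. Then part (a), applied to
the entire suffix tree, answers unranked queries from the locus in $O(1+k/B)$ I/Os
using $O(n\alpha(n))$ words. This improves the $O(n\log^*n)$ words of
\cite{SSTV13,PTSNV14}, while part (b) recovers the linear-space bound of
\cite{PTSNV14}. By Theorem~\ref{thm:lower}(ii) with $D=\lfloor\sqrt n\rfloor$, the
new space bound is optimal for indivisible records when $B=\omega(1)$ and
$B^2\le D$.

\section{Ranked Queries}\label{sec:rank}

We now prove part (c) of Theorem~\ref{thm:tree}. The idea is to store sorted lists
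for only one in every $m$ scales, cut so that each answer is a merge of $2^{O(m)}$
sorted runs. We may assume $m\le\lg N$ and $k\le N$. Let $q=2^m$.

\paragraph{Structure.}
We keep the structure of part (a). In addition, for each spacing $g=q^iB$ with
$i\ge3$ and $g/q<N$, we form the zones of Lemma~\ref{lem:zones}, and each node
points to its zone. For a zone $Z$, we sort $L(Z)$ by $\bt$ and cut it into at most
$4q$ \emph{columns} of at most $g/q$ links. Sorting by $\tp$, we likewise cut it
into at most $4q$ \emph{rows}. The intersection of a row and a column is a
\emph{tile}, and we store each tile in decreasing order of key. A directory of
$O(q^2)$ fields gives the position of each tile, the span of $\bt$ values of each
column, and the span of $\tp$ values of each row.

Since $q^2\le g/q<N$, a zone takes $O(\min\{g,N\})$ fields. A spacing therefore
takes $O(N)$ fields, and there are $O(1+(\log N)/m)$ spacings.

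\paragraph{Queries.}
First we compute $\Lambda_k(v)$ with part (a). If $k\le q^2B$ we sort it, which
takes $O(1)$ time if $k\le B$ and $O(mk/B)$ time otherwise.

If $k>q^2B$, we retain only its smallest key $\tau$. Let $g$ be the least spacing
with $g\ge k$, so that $g/q<k$, and let $Z$ be the zone of $v$. The answer consists
of the links of $L(Z)$ that satisfy (\ref{eq:stab}) and have key at least $\tau$.

At most two columns have spans that contain $v$ or $\last(v)$, and at most one row
has a span that contains $v$. Their tiles hold fewer than $3k$ links in total, and
we filter each of these tiles. In any other tile, either all links satisfy
(\ref{eq:stab}) or none does, and the directory tells which. In the former case we
read the tile until the keys fall below $\tau$.

In $O(q^2+k/B)$ time we have thus split the answer into at most $16q^2$ sorted
runs. We merge them pairwise in $2m+4$ rounds. There are $O(q^2)$ merges in all, so
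the time is $O(q^2+mk/B)=O(mk/B)$. This completes the proof of
Theorem~\ref{thm:tree}.

\section{Lower Bounds}\label{sec:lower}

A \emph{record structure} stores $S$ words, each holding copies of at most $b$
links. A query proceeds in \emph{steps}. A step either loads a stored word, or
builds a word of at most $b$ links taken from two words that the query has already
loaded or built. At the end, some of these words, the \emph{answer words}, must
partition $\Lambda_k(v)$, where $v$ is the locus. For a ranked query, each answer
word must hold consecutive entries of the ranking. Deciding which steps to take is
free.

Our structures fit this model, since they produce identifiers only by filtering and
merging blocks of records. The model is a real restriction, however. It excludes
structures that encode identifiers, or that let one stored identifier stand for
several links.

\subsection{A Counting Lemma and a Collection}

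We use the following form of the redundancy argument of Hellerstein et
al.~\cite{HKMPS02}. Fix $\delta>0$ and a partition of some links into classes. Call
a link \emph{served} if some stored word holds it and holds at least $\delta b$
links of its class.

\begin{lemma}\label{lem:count}
Suppose that a set of $N$ links is partitioned in $h$ ways, and that classes of
different partitions share at most $\delta^2b/2$ links. If at least $N/4$ links are
served in each partition, then $S\ge hN/(8b)$.
\end{lemma}
\begin{proof}
Fix a stored word. Let $X_1,\ldots,X_j$ be its intersections of size at least
$\delta b$ with classes of all the partitions, and let $\Sigma=\sum_i|X_i|$. Then
$j\le\Sigma/(\delta b)$. If $\deg(e)$ is the number of sets $X_i$ that contain $e$,
the Cauchy--Schwarz inequality gives
\[
\frac{\Sigma^2}{b}\le\sum_e\deg(e)^2=\Sigma+\sum_{i\ne i'}|X_i\cap X_{i'}|
\le\Sigma+\frac{j^2\delta^2b}{2}\le\Sigma+\frac{\Sigma^2}{2b}.
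\]
Hence $\Sigma\le2b$. Summing over all stored words, $2bS\ge hN/4$.
\end{proof}

Both bounds use collections of the same form, over the alphabet
$\{0,1,\mathtt{a},\#\}$. Let $\lambda=\lceil\lg n\rceil$. We are given $G\le D$
\emph{active} documents and a length $H\le\lambda$. Each active document $d$ has a
string $V_d\in\{0,1\}^H$ and an integer $\cut(d)\in[-1,H-1]$.

Choose $\Gamma=\lfloor n/(16\lambda G)\rfloor$ distinct strings
$\gamma\in\{0,1\}^\lambda$. For each $\gamma$, append to $d$ the string
$\#\mathtt{a}^\lambda\gamma V_d$ and, if $\cut(d)\ge0$, also the string
$\#\mathtt{a}^\lambda\gamma V_d[1..\cut(d)]$. This uses at most $n/2$ symbols. The
other documents, and the padding up to length $n$, consist of symbols $\#$.

We query patterns $\mathtt{a}^i\gamma Y$ with $1\le i\le\lambda$ and $Y$ a binary
string of length at most $H$. Their length is at most $3\lambda$. Such a pattern
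occurs in an active document $d$ if and only if $Y$ is a prefix of $V_d$. It then
occurs once if $|Y|>\cut(d)$, and twice otherwise. When it occurs once, the
position of the occurrence, and therefore the link, depends only on
$(i,\gamma,d)$. We call these the \emph{main links}. They are distinct, and their
number is $N=\lambda\Gamma G=\Theta(n)$, because $G\le\sqrt n$. Queries with
different pairs $(i,\gamma)$ involve different main links. So in what follows we
fix $(i,\gamma)$, identify each active document with its main link, and name a
pattern by its $Y$.

\subsection{Ranked Queries}

We prove Theorem~\ref{thm:lower}(i). The argument is related to Floyd's bound for
transposition \cite{Flo72} and to the bound of \cite{ABZ11}. Let
$H=\lfloor\lg D\rfloor$. Take one active document $d$ for each $V_d\in\{0,1\}^H$,
with $\cut(d)=-1$ and
\[
\docrank(d)=\sum_{j=1}^HV_d[j]\,2^{j-1}.
\]
The ranks of the documents that contain $Y$ form a residue class modulo $2^{|Y|}$.
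So if $Y'$ extends $Y$ by $\ell$ bits, the documents of $Y'$ occupy every
$2^\ell$-th place in the ranking of $Y$.

For each multiple $j$ of $10t$ with $0\le j\le H-\lg b$, run the queries with
$|Y|=j$ and $k=2^{H-j}\ge b$. Their answer words partition the main links. As
$D\ge b^2$, we get $h=\Omega((\log D)/t)$ partitions. Let $\delta=1/(t\,4^{t+1})$,
and note that $4/\delta^2\le2^{10t}\le b$. Two answer words from different
partitions share at most $\lceil b/2^{10t}\rceil\le\delta^2b/4+1\le\delta^2b/2$
links.

Now fix one query. Trace each of its $k$ links from its answer word back to a
loaded word, along a chain of words that contain the link. The query has at most
$tk/b$ words, so the chains have total length at most $tk$. Hence at least $k/2$
chains have at most $2t$ words. Since a word is built from two others, such short
chains lead from one answer word to at most $4^t$ loaded words. They therefore
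connect at most $4^t\,tk/b$ pairs of an answer word and a loaded word. The pairs
that share fewer than $\delta b$ links account for at most
$\delta\,4^t\,tk=k/4$ links. So at least $k/4$ links of the query are served.
Lemma~\ref{lem:count} gives $S=\Omega(n\log D/(tb))$.

\subsection{Unranked Queries}

We prove Theorem~\ref{thm:lower}(ii). Let $\delta=1/(2t)$,
$u=\lfloor b/(8t^2)\rfloor\ge1$ and $\kappa=\lceil\lg(16t^2)\rceil\ge4$. Then
$u\le\delta^2b/2$ and $u2^\kappa\ge b$.

\paragraph{The instance.}
We grow an ordered tree $\cB$ with $h$ levels in preorder, numbering its nodes from
$1$. Let $x^-$ be the parent of node $x$, with $1^-=0$. Node $x$ has a binary label
of length $\kappa x^-$. Unless $x$ is on the last level, it has one child for each
binary string of length $\kappa x$ that ends with the label of $x$, and this string
is the label of the child.

Let $H=\kappa|\cB|$. For each $V\in\{0,1\}^H$, the nodes whose labels are suffixes
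of $V$ form a path from the root to a node $\pi(V)$ of the last level. Take $u$
active documents $d$ with $V_d=V$, and set $\cut(d)=H-\kappa\pi(V)-1$. The weight
$w(P,d)$ is $H+1-\pi(V_d)>0$ if $P$ occurs exactly once in an active document $d$,
and $0$ otherwise.

\paragraph{The queries.}
For a node $x$ of $\cB$ and a string $Y$ of length $H-\kappa x$, let $Q(x,Y)$ be
the set of active documents $d$ such that $V_d$ starts with $Y$ and ends with the
label of $x$. Its size is $k=u2^{\kappa(x-x^-)}\ge b$. We claim that $Q(x,Y)$ is the
answer to the top-$k$ query for $Y$. A document that contains this pattern has a
single occurrence, and thus a positive weight, exactly when $\pi(V_d)\ge x$. Among
these documents, smaller $\pi(V_d)$ means larger weight. The smallest numbers that
are at least $x$ are those of the subtree of $x$. Finally, $\pi(V_d)$ is in this
subtree exactly when $V_d$ ends with the label of $x$. This proves the claim.

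For each level of $\cB$, the sets $Q(x,Y)$ with $x$ on that level partition the
active documents. Counting bit positions from the right, the strings $V_d$ of
$Q(x,Y)$ differ only in positions $(\kappa x^-,\kappa x]$. If two sets from
different levels intersect, one of their nodes is a proper ancestor of the other,
so these two ranges of positions are disjoint. The sets then share a single string
$V$, that is, $u\le\delta^2b/2$ documents.

A query loads at most $tk/b$ words. Those with fewer than $\delta b$ links of its
answer supply at most $k/2$ links, so at least half of its links are served.
Lemma~\ref{lem:count} gives $S=\Omega(hn/b)$.

\paragraph{The number of levels.}
It remains to choose $h$ so that the instance fits. For $x\ge1$ we have
$A_{j+1}(x)\ge A_j(A_j(x))\ge A_j(x+1)$. Also $A_2(x)\ge2^x$, and so for
$x\ge\kappa$ we have $2^{\kappa x}\le2^{2^x}\le A_3(x)$.

Node $x$ has at most $2^{\kappa x}$ children. If it has $i$ levels below it, the
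numbers in its subtree are therefore less than $\varphi_i(x)$, where
$\varphi_0(x)=x+1$ and $\varphi_{i+1}(x)=\varphi_i^{(2^{\kappa x})}(x+1)$. We show
by induction that $\varphi_i(x)\le A_{2i+2}(x)$ for $x\ge\kappa$. This is clear for
$i=0$. For the step, put $j=2i+2$ and $y=2^{\kappa x}$. Then
\[
\varphi_{i+1}(x)\le A_j^{(y)}(x+1)\le A_{j+1}(y)\le A_{j+1}(A_3(x))\le A_{j+2}(x).
\]
Hence $|\cB|<\varphi_{h-1}(\kappa)\le A_{2h}(\kappa)$, and
\[
2^H\le A_3(A_{2h}(\kappa))\le A_{2h+2}(\kappa)\le A_{2h+\kappa+1}(1).
\]
Take $h=\lfloor(\alpha(\sqrt D)-\kappa-2)/2\rfloor=\alpha(D)/2-O(\log2t)$. If $h<1$
there is nothing to prove. Otherwise $2^H<\sqrt D$, so $H\le\lambda$ and
$G=u2^H\le b\sqrt D\le D$, as required. This completes the proof of
Theorem~\ref{thm:lower}.

\section{Conclusions}\label{sec:concl}

We have shown that a linear-space index can deliver its top-$k$ documents at the
rate of a full machine word per step. For ranked answers this holds up to
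$\log D=O(\sqrt{\log n})$, and for unranked answers up to
$\log D=O(\log n/\alpha(n))$. With indivisible records, neither range can be
extended to any further $D$ with $\log D=o(\log n)$. Three questions remain.

\paragraph{RAM optimality.}
On the unrestricted RAM, the question of \cite{NN13} is still open for ranked
queries when $\log D$ is $\omega(\sqrt{\log n})$ and $o(\log n)$. In most of this
range a cell-probe lower bound cannot settle it. The records found by
Theorem~\ref{thm:unranked} carry their keys, so they already determine the ranking,
and the only remaining cost is that of rearranging them. A faster solution would
have to leave the record model. The recent use of network coding for
external-memory sorting \cite{LLL26} suggests that this possibility should not be
dismissed.

\paragraph{The ranked tradeoff.}
Let $b=\log_D n$. In linear space, Theorem~\ref{thm:ranked} exceeds the size of the
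answer by a factor $O(\min\{b,1+(\log D)/b\})$. For record structures,
Theorem~\ref{thm:lower} shows that a factor $\Omega(\min\{\log b,(\log D)/b\})$ is
necessary. The two agree for $\log D=O(b\log b)$, and we do not know the right
factor beyond that point.

\paragraph{Construction and updates.}
Given the weights, our structures can be built in polynomial time, which we have not
tried to optimize. We also do not know whether packed answers can be maintained
under insertions and deletions of documents.

\end{document}
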